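# The quantitative Halmos–Savage theorems by exhaustion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Klein, Köstenberger and Schmidt proved a quantitative Halmos–Savage theorem and a dual theorem for non-dominated convex sets of probability measures, using weak\* compactness and Sion's minimax theorem. We prove both by one short exhaustion argument, whose only tools are the Lebesgue–Radon–Nikodym theorem and monotone convergence. The argument gives the optimal constant in the first theorem, and it replaces their duality hypothesis by a weaker condition that is also necessary. We also give a direct proof of their two fundamental theorems of asset pricing, without the duality hypothesis and with a necessary correction to one quantifier.

## 1. Introduction

Let $\mathcal P$ be a nonempty convex set of probability measures on $(\Omega,\mathcal F)$. A property holds *quasi-surely* (q.s.) if it holds outside a measurable set that is null for every member of $\mathcal P$. Let $\mathcal M$ be the vector space of finite signed measures that are absolutely continuous with respect to some member of $\mathcal P$, with the total variation norm. The hypothesis written $l(\mathbb L^\infty)=E'$ in [2] is the following.

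> **(D)** Every continuous linear functional on $\mathcal M$ has the form $\mu\mapsto\int h\,d\mu$ for a measurable, q.s. bounded function $h$.

The main result of [2] is this pair of statements. Throughout, $A$ ranges over $\mathcal F$.

**Theorem A** ([2, Theorems 2.3 and 2.4]). *Assume (D). Let $\mathcal Q\subset\mathcal M$ be a nonempty convex set of probability measures, and let $\varepsilon,\delta>0$.*

*(a) Suppose that whenever $P(A)\ge\varepsilon$ for some $P\in\mathcal P$, there is $Q\in\mathcal Q$ with $Q(A)\ge\delta$. Then for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ such that, for all $A$,*
$$P(A)\ge2\varepsilon\ \Longrightarrow\ Q(A)\ge\varepsilon\delta/2 .$$

*(b) Suppose that whenever $P(A)<\delta$ for some $P\in\mathcal P$, there is $Q\in\mathcal Q$ with $Q(A)<\varepsilon$. Then for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ such that, for all $A$,*
$$P(A)<\varepsilon\delta\ \Longrightarrow\ Q(A)<2\varepsilon .$$

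### Previous results

The qualitative theorem is due to Halmos and Savage [3]. Klein and Schachermayer [5] proved quantitative and dual versions for $\mathcal P=\{P\}$. Their version of (a) has $4\varepsilon$ and $\varepsilon^2\delta/2$ in place of $2\varepsilon$ and $\varepsilon\delta/2$.

The only proof of Theorem A that I know is the one in [2], which builds on [5] and on a modification from Klein's thesis. It embeds the q.s. bounded functions isometrically in $\mathcal M'$ and identifies the relevant weak topologies. It then proves that two sets of test functions are weak\* compact, using the Banach–Alaoglu theorem. Finally, it proves an estimate on each set and applies Sion's minimax theorem to each. Klein and Köstenberger [4] later showed that many models can be extended so that (D) holds.

### What is new

Given a probability measure $P$, write $\mu=\mu^a+\mu^s$ for the Lebesgue decomposition, with $\mu^a\ll P$ and $\mu^s\perp P$. Consider the following condition on a pair $(P,\mathcal Q)$.

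> **(S)** There is $S\in\mathcal F$ with $P(S)=1$ and $Q^s(S)=0$ for all $Q\in\mathcal Q$.

If $P$ dominates $\mathcal Q$, take $S=\Omega$. In general, $S$ is a support of $P$ relative to $\mathcal Q$ in the sense used by Liebrich, Maggis and Svindland [7], who also relate supports to duality.

**Theorem 1.** *Let $P$ be a probability measure and $\mathcal Q$ a convex set of probability measures, and assume (S). Let $0\le p<1$ and $0<q<1$, and suppose that*
$$P(A)>p\ \Longrightarrow\ Q(A)>q\ \text{ for some }Q\in\mathcal Q. \tag{1}$$
*Then for every $m\in(0,1-p)$ there is a single $Q\in\mathcal Q$ such that*
$$Q(A)\ \ge\ q\Big(1-\frac{P(A^c)}{m}\Big)\qquad\text{for all }A. \tag{2}$$

Section 2 proves Theorem 1 and deduces Theorem A. It is simpler than the earlier proof in three ways.

- It uses no minimax theorem, no Hahn–Banach theorem, no compactness and no weak topology. The measure $Q$ is a finite mixture, built greedily.
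- Parts (a) and (b) need only one argument. They are inequality (2) applied to a set and to its complement.
- Hypothesis (D) is used only once, on one explicit functional, to obtain (S).

The proof also gives more. In (a), with $\varepsilon\le1/2$, the constant $\varepsilon\delta/2$ can be replaced by any number below $\varepsilon\delta/(1-\varepsilon)$.

The remaining sections are supplements and are not needed for Theorem A. Section 3 shows that this constant and condition (S) are optimal. Section 4 treats the asset pricing theorems of [2].

Exhaustion itself is classical. It is the method of [3] and of a standard proof of the Radon–Nikodym theorem. The new point is the choice of what to exhaust: we fill up the constant function $1$ with functions from a convex cone that carries the quantitative information.

## 2. The proof

### Proof of Theorem 1

Write $\mathbb E$ for expectation under $P$. Call a bounded measurable function $f\ge0$ *good* if there is $Q\in\mathcal Q$, called a *witness*, such that
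$$q\,\mathbb E[f1_A]\ \le\ \mathbb E[f]\,Q(A)\qquad\text{for all }A. \tag{3}$$
The set $\mathcal Q$ is nonempty by (1), so every such $f$ with mean zero is good. Positive multiples of good functions are good. Sums of good functions are good too: mix their witnesses in proportion to their means, using the convexity of $\mathcal Q$.

*Step 1: exhaust.* Put $g_0=0$. Given $g_n$, consider all good functions $f\le1-g_n$. Choose one, $f_n$, whose mean is at least half the supremum of their means, and put $g_{n+1}=g_n+f_n$.

The $g_n$ are good and increase to a function $g\le1$, so $\mathbb E[f_n]\to0$. A good function $f\le1-g$ is a candidate at every stage, so $\mathbb E[f]\le2\mathbb E[f_n]$ for all $n$. Hence *every good function $f\le1-g$ has mean zero.*

*Step 2: $P(g<1)\le p$.* Otherwise, apply (1) to $S\cap\{g<1\}$. Since $Q^s(S)=0$, this gives $Q\in\mathcal Q$ whose density $z=dQ^a/dP\ge0$ satisfies $\mathbb E[z1_{\{g<1\}}]>q$. By monotone convergence, for large $N$ the function
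$$u=\min\{z,\ N(1-g)\}$$
has $\mathbb E[u]>q$. Also $\mathbb E[u1_A]\le Q(A)$ for all $A$, so $u$ satisfies (3). Thus $u/N\le1-g$ is good and has positive mean, contradicting Step 1.

*Step 3: stop at a finite stage.* By Step 2, $\mathbb E[g]\ge1-p>m$. So $\mathbb E[g_n]\ge m$ for some $n$. Let $Q$ be a witness for $g_n$. Since $g_n\le1$,
$$Q(A)\ \ge\ q\Big(1-\frac{\mathbb E[g_n1_{A^c}]}{\mathbb E[g_n]}\Big)\ \ge\ q\Big(1-\frac{P(A^c)}m\Big).\qquad\blacksquare$$

### Proof of Theorem A

Fix $P\in\mathcal P$. The functional $\mu\mapsto\mu^a(\Omega)$ on $\mathcal M$ is linear and has norm at most $1$. By (D) it equals $\int h\,d\mu$ for some measurable $h$. Testing on the restrictions of $P$ to measurable sets gives $h=1$ $P$-a.s. For $Q\in\mathcal Q$, the restrictions of $Q^s$ lie in $\mathcal M$ because $Q^s\le Q$, and testing on them gives $h=0$ $Q^s$-a.e. So (S) holds with $S=\{h=1\}$.

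Both conclusions are trivial if $\varepsilon>1/2$, so let $\varepsilon\le1/2$. Either hypothesis, applied to $A=\Omega$, then forces $\delta\le1$.

(a) Condition (1) holds with $p=\varepsilon$ and any $q\in(0,\delta)$. For any $m\in(0,1-\varepsilon)$, Theorem 1 gives $Q$ such that
$$P(A)\ge2\varepsilon\ \Longrightarrow\ Q(A)\ge q\Big(1-\frac{1-2\varepsilon}{m}\Big).$$
As $q\uparrow\delta$ and $m\uparrow1-\varepsilon$, this bound tends to $\varepsilon\delta/(1-\varepsilon)$. So it exceeds $\varepsilon\delta/2$ for suitable $q$ and $m$.

(b) Taking complements in the hypothesis gives (1) with $p=1-\delta$ and $q=1-\varepsilon$. Take $m=(1-\varepsilon)\delta$ and apply (2) to $A^c$. This gives
$$Q(A)\le\varepsilon+P(A)/\delta\qquad\text{for all }A,$$
and the right side is less than $2\varepsilon$ when $P(A)<\varepsilon\delta$. $\blacksquare$

## 3. The constant and the hypothesis are optimal

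**Proposition 2.** *Let $0<\varepsilon<1/2$ and $0<\delta\le1$. In Theorem A(a), the constant $\varepsilon\delta/2$ cannot be replaced by any number above $\varepsilon\delta/(1-\varepsilon)$, even when $\mathcal P=\{P\}$.*

*Proof.* Let $P$ be Lebesgue measure on $[0,1]$, so that (D) is the usual $L^1$–$L^\infty$ duality. For small $\gamma>0$, split $[0,1]$ into intervals $I,J,K$ of lengths $\varepsilon-2\gamma$, $\gamma$ and $1-\varepsilon+\gamma$. Let $\mathcal Q$ be the convex set of probability measures $Q\ll P$ with $Q(I)=0$ and $Q(K)=\delta$.

If $P(A)\ge\varepsilon$, then $P(A\cap K)>0$. The measure $\delta P(\,\cdot\mid A\cap K)+(1-\delta)P(\,\cdot\mid J)$ lies in $\mathcal Q$ and gives $A$ mass at least $\delta$. So the hypothesis of (a) holds.

Now take any $Q\in\mathcal Q$. View $K$ as a circle and average over its arcs of length $\varepsilon+2\gamma$. Some such arc $B$ satisfies
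$$Q(I\cup B)=Q(B)\le\delta\,\frac{\varepsilon+2\gamma}{1-\varepsilon+\gamma},\qquad P(I\cup B)=2\varepsilon .$$
The bound tends to $\varepsilon\delta/(1-\varepsilon)$ as $\gamma\downarrow0$. $\blacksquare$

**Proposition 3.** *Let $P\in\mathcal P$. The implication from (1) to (2) holds for all convex sets $\mathcal Q\subset\mathcal M$ of probability measures, and all $p,q,m$ as in Theorem 1, if and only if $(P,\mathcal P)$ satisfies (S).*

*Proof.* The equation $Q^s(S)=0$ says that the restriction of $Q$ to $S$ is absolutely continuous with respect to $P$. This property passes from the members of $\mathcal P$ to all probability measures in $\mathcal M$. So sufficiency follows from Theorem 1.

For necessity, let $\mathcal Q$ be the convex set of probability measures in $\mathcal M$ that are singular to $P$. The sets that are null for all $Q\in\mathcal Q$ are closed under countable unions. Hence one of them, $S$, has maximal $P$-measure. Call this measure $p$.

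Suppose $p<1$. Every $A$ with $P(A)>p$ is charged by some $Q\in\mathcal Q$, and $Q(\,\cdot\mid A)\in\mathcal Q$. So (1) holds with $q=1/2$. Then (2) gives $Q\in\mathcal Q$ with $Q(A)\ge1/2$ whenever $P(A)=1$, contradicting $Q\perp P$.

Thus $P(S)=1$. The singular part of any member of $\mathcal P$ is zero or a multiple of a member of $\mathcal Q$, so it vanishes on $S$. $\blacksquare$

Condition (S) is strictly weaker than (D). For example, let $\mathcal P$ consist of the finitely supported Borel probability measures on $[0,1]$. Every pair $(P,\mathcal P)$ with $P\in\mathcal P$ satisfies (S), with $S$ the set of atoms of $P$. But for a non-Borel set $V$, no Borel function represents the functional $\mu\mapsto\sum_{x\in V}\mu(\{x\})$.

## 4. The fundamental theorems of asset pricing without (D)

In [2], Theorem A is combined with the superhedging theorem of Bouchard and Nutz [1] to characterize the absence of asymptotic arbitrage. This requires (D) in every market. We show that for martingale measures, inequality (2) follows directly from separation in $\mathbb R^d$. Neither (D), nor (S), nor superhedging is needed. The idea of separating a set of mean price increments from the origin is taken from [1, Lemma 3.3].

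### One market

A *market* consists of $(\Omega,\mathcal F,\mathcal P)$ as in Section 1 and a measurable price increment $X:\Omega\to\mathbb R^d$. A *portfolio* is a function $Y=H\cdot X$ with $H\in\mathbb R^d$. As in [2], we assume

> **(NA)** Every q.s. nonnegative portfolio is q.s. zero.

Let $\mathcal R$ be the convex set of probability measures in $\mathcal M$ under which $X$ is integrable. The *martingale measures* form the convex set $\mathcal Q=\{R\in\mathcal R:\mathbb E_R[X]=0\}$.

For a portfolio $Y$ and $c\in\mathbb R$,
$$Y\ge c\ \text{ q.s.}\iff \mathbb E_R[Y]\ge c\ \text{ for all }R\in\mathcal R. \tag{4}$$
The forward implication is clear. Conversely, if $P(Y<c)>0$ for some $P\in\mathcal P$, condition $P$ on $\{Y<c,\ |X|\le N\}$ with $N$ large.

We use proper separation [8, Theorem 11.3] in the following form. If a nonempty convex set $C\subset\mathbb R^d$ does not contain $0$, then some linear functional is nonnegative on $C$ and not identically zero on $C$.

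In particular, $\mathcal Q\ne\emptyset$. Otherwise, separating $\{\mathbb E_R[X]:R\in\mathcal R\}$ from $0$ and using (4) would contradict (NA).

**Lemma 4.** *Let $P\in\mathcal P$ and $a,m>0$. Suppose that $P(Y<a)>m$ for every portfolio with $Y\ge-1$ q.s. Then some $Q\in\mathcal Q$ satisfies (2) with $q=1/(1+a)$. In particular, for all $A$,*
$$P(A)\le1-m+(1+a)\,Q(A),\qquad Q(A)\le a+P(A)/m. \tag{5}$$

*Proof.* Let $\mathcal R'=\{R'\in\mathcal R:R'\le P/m\}$. This set contains $P(\,\cdot\mid B)$ whenever $P(B)\ge m$ and $X$ is bounded on $B$. Taking $Y=0$ shows that $m<1$, so $\mathcal R'\ne\emptyset$. Consider the convex set
$$C=\{\mathbb E_{R'}[X]+a\,\mathbb E_R[X]:\ R'\in\mathcal R',\ R\in\mathcal R\}.$$

Suppose $0\notin C$. Separation gives a portfolio $Y$, not q.s. zero, such that
$$\mathbb E_{R'}[Y]+a\,\mathbb E_R[Y]\ge0\qquad\text{for all }R'\in\mathcal R',\ R\in\mathcal R. \tag{6}$$
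The number $\inf_{R\in\mathcal R}\mathbb E_R[Y]$ is finite by (6), and negative by (NA) and (4). Scale $Y$ so that it equals $-1$. Then $Y\ge-1$ q.s. by (4), and $\mathbb E_{R'}[Y]\ge a$ for all $R'\in\mathcal R'$ by (6). But by hypothesis, $B=\{Y<a,\ |X|\le N\}$ has $P(B)\ge m$ for large $N$. Taking $R'=P(\,\cdot\mid B)$ gives a contradiction.

So $0\in C$, which means that $Q=(R'+aR)/(1+a)$ lies in $\mathcal Q$ for some $R'\in\mathcal R'$ and $R\in\mathcal R$. Then
$$Q(A)\ge qR'(A)\ge q\big(1-P(A^c)/m\big).$$
Rearranging this for $A$ and for $A^c$ gives (5). $\blacksquare$

### A sequence of markets

Consider markets $(\Omega^n,\mathcal F^n,\mathcal P^n,X^n)$ of arbitrary finite dimensions, each satisfying (NA), with sets $\mathcal Q^n$ of martingale measures. An *asymptotic arbitrage* consists of indices $n_1<n_2<\cdots$, portfolios $Y_k$ in market $n_k$, measures $P_k\in\mathcal P^{n_k}$ and a number $\alpha>0$ satisfying one of the following conditions.

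- *First kind:* $Y_k\ge-c_k$ q.s., where $0<c_k\to0$, and $P_k(Y_k\ge\alpha)\ge\alpha$ for all $k$.
- *Second kind:* $Y_k\ge-1$ q.s., and $P_k(Y_k\ge\alpha)\to1$.

Their absence is denoted by NAA1 and NAA2, respectively.

**Theorem 5.**

*(i) NAA1 holds if and only if for every sequence $P^n\in\mathcal P^n$ there are $Q^n\in\mathcal Q^n$ such that $Q^n(A_n)\to0$ implies $P^n(A_n)\to0$, for all sequences $A_n\in\mathcal F^n$.*

*(ii) NAA2 holds if and only if for every sequence $P^n\in\mathcal P^n$ and every $\varepsilon>0$ there are $\delta>0$, $n_0$ and $Q^n\in\mathcal Q^n$ such that $P^n(A)<\delta$ implies $Q^n(A)<\varepsilon$, for all $n\ge n_0$ and $A\in\mathcal F^n$.*

These are Theorems 4.12 and 4.14 of [2] with (D) removed. The restriction $n\ge n_0$ in (ii) is necessary, as Remark 6 shows.

*Proof.* **The "if" parts.** If a portfolio satisfies $Y\ge-c$ q.s., where $c>0$, then Markov's inequality gives $Q(Y\ge\alpha)\le c/(c+\alpha)$ for every martingale measure $Q$. Given an asymptotic arbitrage, choose a sequence $(P^n)$ with $P^{n_k}=P_k$, and let $Q^n\in\mathcal Q^n$ be arbitrary.

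For the first kind, $Q^{n_k}(Y_k\ge\alpha)\to0$ while $P_k(Y_k\ge\alpha)\ge\alpha$. For the second kind, $P_k(Y_k<\alpha)\to0$ while $Q^{n_k}(Y_k<\alpha)\ge\alpha/(1+\alpha)$. In each case the stated condition fails.

**"Only if" in (i).** Fix $(P^n)$ and $j\ge1$. There is $a_j>0$ such that, for all large $n$, every portfolio $Y\ge-1$ q.s. in market $n$ satisfies $P^n(Y<a_j)>1-2^{-j}$. Otherwise we could choose increasing indices $n_k$ and portfolios $Y_k\ge-1$ q.s. with $P^{n_k}(Y_k\ge k)\ge2^{-j}$. The portfolios $Y_k/k$ would then form an asymptotic arbitrage of the first kind.

For all large $n$, Lemma 4 therefore gives $Q^{n,j}\in\mathcal Q^n$ with
$$P^n(A)\le2^{-j}+(1+a_j)\,Q^{n,j}(A)\qquad\text{for all }A\in\mathcal F^n.$$
For the other $n$, choose $Q^{n,j}\in\mathcal Q^n$ arbitrarily. As in [2, 6], put
$$Q^n=(1-2^{-n})^{-1}\sum_{j=1}^n2^{-j}Q^{n,j}\in\mathcal Q^n .$$
If $Q^n(A_n)\to0$, then $Q^{n,j}(A_n)\to0$ for each $j$. Hence $\limsup_nP^n(A_n)\le2^{-j}$ for each $j$, as required.

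**"Only if" in (ii).** Fix $(P^n)$ and put $a=\varepsilon/2$. There are $m>0$ and $n_0$ such that every portfolio $Y\ge-1$ q.s. in a market $n\ge n_0$ satisfies $P^n(Y<a)>m$. Otherwise we could choose increasing indices $n_k$ and portfolios $Y_k\ge-1$ q.s. with $P^{n_k}(Y_k<a)\le1/k$, which is an asymptotic arbitrage of the second kind. The second inequality in (5) now gives the claim with $\delta=am$. $\blacksquare$

**Remark 6.** In [2], the condition in (ii) is required for all $n\ge1$. In that form the equivalence fails, because NAA2 does not depend on the first market.

For example, let $\Omega^n=\{-1,1\}$ and $X^n(\omega)=\omega$. Let $\mathcal P^1$ contain all probability measures, and for $n\ge2$ let $\mathcal P^n$ contain only the uniform one. Then (NA), (D) and NAA2 hold, and the only martingale measure is the uniform one. If $P^1$ is the point mass at $1$, then $P^1(\{-1\})=0$ but $Q^1(\{-1\})=1/2$.

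If NAA2 is strengthened by allowing the indices $n_k$ to repeat, the proof above gives the "only if" part with $n_0=1$.
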